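\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Caffarelli--Li--Nirenberg maximum principle for singular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{}
A positive superharmonic function in a punctured ball of $\R^n$, $n\ge2$, stays away from zero near the puncture. Caffarelli, Li and Nirenberg \cite{CLN1} found a nonlinear form of this classical fact, which allows the method of moving planes to pass an isolated singularity. They also proved versions for singular submanifolds and for sets of zero capacity. We derive all three results from one elementary lemma, whose proof is that of the weak maximum principle.

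Let $\Omega\subset\R^n$ be a bounded domain, and write $B_r(x)$ for open balls, with $B_r=B_r(0)$. Let $F(x,s,p,M)$ be a $C^1$ function on $\Omega\times\R\times\R^n\times\mathcal S^{n\times n}$, the last factor being the symmetric matrices. It is always assumed that
\begin{equation}\label{ell}
\left(-\frac{\partial F}{\partial M_{ij}}\right)>0\qquad\text{at every point}.
\end{equation}
Given a compact set $E\subset\Omega$ and $v\in C^2(\Omega)$, we consider functions $u$ with
\begin{equation}\label{hyp}
u>v,\qquad F(x,u,\nabla u,\nabla^2u)\ge F(x,v,\nabla v,\nabla^2v)\qquad\text{in }\Omega\setminus E,
\end{equation}
and ask whether
\begin{equation}\label{concl}
\liminf_{x\notin E,\ \dist(x,E)\to0}(u-v)(x)>0.
\end{equation}
The following theorems carry the same numbers as in \cite{CLN1}. The basic one concerns a point.

\begin{thm}\label{point}
Let $n\ge1$ and $E=\{0\}$, and let $u\in C^2(\Omega\setminus\{0\})$ satisfy \eqref{hyp}. Suppose there is $\bar r>0$ such that
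\begin{equation}\label{aff}
\inf_{B_r\setminus\{0\}}(u+V\cdot x)=\min_{\partial B_r}(u+V\cdot x)
\qquad\text{for all }V\in\R^n,\ 0<r<\bar r.
\end{equation}
Then \eqref{concl} holds.
\end{thm}

In the next statement $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of a symmetric matrix.

\begin{thm}\label{mfd}
Let $E$ be a smooth compact $k$-dimensional submanifold without boundary, $0\le k\le n-2$. If $u\in C^2(\Omega\setminus E)$ satisfies \eqref{hyp} and
\begin{equation}\label{eig}
\lambda_1(\nabla^2u)+\dots+\lambda_{k+2}(\nabla^2u)\le0\qquad\text{in }\Omega\setminus E,
\end{equation}
then \eqref{concl} holds.
\end{thm}

For lower semicontinuous $u$, the differential inequality in \eqref{hyp} is read in the viscosity sense: if $\varphi$ is $C^2$ and $u-\varphi$ has a local minimum at $y\in\Omega\setminus E$, then
\begin{equation}\label{visc}
F(y,u(y),\nabla\varphi(y),\nabla^2\varphi(y))\ge F(y,v(y),\nabla v(y),\nabla^2v(y)).
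\end{equation}
For $u\in C^2$ this follows from the pointwise inequality and \eqref{ell}, since $\nabla u=\nabla\varphi$ and $\nabla^2u\ge\nabla^2\varphi$ at $y$.

\begin{thm}\label{cap}
Let $n\ge2$, and let $E$ have zero Newtonian capacity (logarithmic capacity if $n=2$). If a lower semicontinuous $u:\Omega\setminus E\to\R$ satisfies \eqref{hyp}, and $\Delta u\le C$ in $\Omega\setminus E$ for some constant $C$, then \eqref{concl} holds.
\end{thm}

Here $\Delta u\le C$ means, as usual, that $u-\frac C{2n}|x|^2$ is superharmonic.

\begin{rem}
The set in Theorem \ref{cap} is called closed in \cite{CLN1}, and this has to mean compact. For a relatively closed set, \eqref{concl} can fail: take $\Omega=B_1\cap\{x_n>0\}$, $F=-\tr M$, $u=x_n$, $v=0$ and $E=\{e_n/j: j\ge2\}$.
\end{rem}

\begin{rem}
Our proofs need less than \eqref{ell}. It suffices that $F$ be nonincreasing in $M$ and that $\partial F/\partial M_{11}<0$ at the points $(x,v,\nabla v,\nabla^2v)$. This allows, for instance, the heat operator.
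\end{rem}

\subsection{}
In \cite{CLN1}, Theorem \ref{point} is obtained by touching $u$ with the cones $v+\epsilon|x|$ and following the contact points into the singularity. The Hessians at these points may be unbounded, so a truncation is needed. The proof of Theorem \ref{mfd} adds an expansion of the Hessian of $\dist(x,E)$, two eigenvalue lemmas, and a minimum principle based on an iterated logarithmic barrier. Theorem \ref{cap} is proved by another method, using the $C^{1,1}$ regularity of a convex envelope, Rademacher's theorem and the Alexandrov--Bakelman--Pucci (ABP) estimate.

The same authors gave a second proof in \cite{CLN3}, under weaker hypotheses. They first show that the differential inequality extends across $E$, again using the distance function and the ABP estimate for the larger sets. They then prove a strong maximum principle for viscosity supersolutions. Harvey and Lawson \cite[Appendix A]{HL} have another proof of one of the removability results.

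Our argument needs neither of these two steps, and it uses no distance function, convex envelope or ABP estimate. If \eqref{concl} fails, one Taylor expansion shows that every function $C^2$-close to $v+\epsilon e^{Ax_1}$, when slid up from below, first touches $u$ on $E$. The numbers $A$ and $\epsilon$ are then fixed, and $F$ is not used again. Theorem \ref{point} follows in three lines. Each of the other two theorems takes one further short argument. Beyond the basic properties of superharmonic functions, the only result we quote is Evans' theorem on sets of zero capacity. It enters only in Theorem \ref{cap}, where \cite{CLN1} uses it too.

Several ideas below come from earlier work. Producing many test functions that can touch $u$ only at the singularity, and comparing their slopes, is the scheme of A.~Li and Y.Y.~Li \cite{LL} and of Y.Y.~Li \cite{L}. There the test functions come from invariances of the equation; here they come from the openness of a strict inequality. The function $e^{Ax_1}$ is the usual one from \cite[Theorem 3.1]{GT}; see also \cite{LNW} on the propagation of touching points. Linear perturbations are used to move a contact point in \cite[Theorem 1.1]{CLN3} and \cite[Lemma 3.2]{Chu}. Riesz potentials were applied to inequalities like \eqref{eig} in \cite{HL} and \cite{AGV}. The quadratic $Q$ in Section 2.3 is modelled on one in \cite[Section 2]{CLN1}, and the slope estimate \eqref{lip} is a simple case of one in \cite[Appendix F]{CLN1}. The covering at the end of Section 3 is the idea behind Jensen's lemma \cite[Lemma A.3]{CIL}. What we need from these sources is proved here.

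Section 2 contains the lemma and the proofs of Theorems \ref{point} and \ref{mfd}. Theorem \ref{cap} is treated in Section 3. Two standard facts about potentials, not needed for Theorem \ref{point}, are verified in the Appendix.

\section{Proof of Theorem \ref{point} and Theorem \ref{mfd}}

\subsection{}
This subsection applies to all three theorems. In each of them $E$ has empty interior, so we may put
$$
u(y):=\liminf_{x\notin E,\ x\to y}u(x),\qquad y\in E.
$$
Then $u:\Omega\to(-\infty,\infty]$ is lower semicontinuous and $u\ge v$. \emph{In Sections 2 and 3 we assume that \eqref{concl} is false.} Since $E$ is compact, this gives a point $z\in E$ with $u(z)=v(z)$. Fix an open set $D$ with $E\subset D$ and $\overline D\subset\Omega$.

\begin{lem}\label{key}
There is $\varphi_0\in C^2(\Omega)$ such that $f:=u-\varphi_0$ has the following property. For every $\psi\in C^2(\Omega)$ with $\|\psi\|_{C^2(\overline D)}$ small enough, the minimum of $f-\psi$ over $\overline D$ is attained on $E$.
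\end{lem}

\noindent{\bf Proof.} Suppose that $\varphi\in C^2(\Omega)$ satisfies
\begin{gather}
\varphi(z)>u(z),\qquad \varphi<u\ \text{ on }\partial D,\label{a}\\
F(x,v+t(\varphi-v),\nabla\varphi,\nabla^2\varphi)-F(x,v,\nabla v,\nabla^2v)<0\label{b}
\end{gather}
for all $x\in\overline D$ and $t\in[0,1]$. By \eqref{a}, the minimum of $u-\varphi$ over $\overline D$ is negative and is attained at some $y\in D$. Thus $v(y)\le u(y)<\varphi(y)$, and \eqref{b} with a suitable $t$ says that \eqref{visc} fails at $y$. Hence $y\in E$.

Conditions \eqref{a} and \eqref{b} are strict inequalities on compact sets, so they survive $C^2$-small perturbations of $\varphi$. It remains to find one function satisfying them. For
$$
\varphi_0=v+\epsilon e^{Ax_1}
$$
with $A$ fixed, the left side of \eqref{b} is
$$
\epsilon e^{Ax_1}\big(tF_s+AF_{p_1}+A^2F_{M_{11}}\big)+o(\epsilon)\qquad\text{as }\epsilon\to0,
$$
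uniformly in $x$ and $t$. The derivatives of $F$ are taken at $(x,v,\nabla v,\nabla^2v)$. They are continuous on $\overline D$ and $F_{M_{11}}<0$, so we can fix $A$ making the bracket at most $-1$. Then \eqref{b} holds for small $\epsilon>0$. So does \eqref{a}, because $u(z)=v(z)$ and $\min_{\partial D}(u-v)>0$.
\hfill$\Box$

\subsection{}
\noindent{\bf Proof of Theorem \ref{point}.} Lemma \ref{key} gives $\eta>0$ such that $f(x)-p\cdot x\ge f(0)$ for all $x\in D$ and $|p|\le\eta$. The choice $p=\eta x/|x|$ yields $f(x)\ge f(0)+\eta|x|$, and so
$$
u(x)-\nabla\varphi_0(0)\cdot x\ \ge\ u(0)+\eta|x|-o(|x|).
$$
For small $r$, the minimum of the left side on $\partial B_r$ exceeds $u(0)$, which is its lower limit at the origin. This contradicts \eqref{aff}.
\hfill$\Box$

\subsection{}
For a subspace $W\subset\R^n$, let $\tr_WM$ be the trace of the quadratic form $M$ restricted to $W$.

\medskip
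\noindent{\bf Proof of Theorem \ref{mfd}.} Move the origin to a point of $E$ at which $f$ attains its minimum over $\overline D$. Let $P$ be the orthogonal projection onto the normal space of $E$ at $0$. As $E$ is smooth and compact, $|Px|\le\kappa|x|^2$ on $E$ for some $\kappa$. For small $\eta>0$, Lemma \ref{key} applies to all the functions
$$
\psi(x)=\eta\,(e\cdot Px-\kappa|x|^2),\qquad |e|=1.
$$
They are nonpositive on $E$. So $f-\psi\ge f(0)$ on $E$, and therefore on $\overline D$. Maximizing $\psi$ over $e$ and expanding $\varphi_0$, we find $K>0$ such that, near $0$,
$$
u(x)\ge\ell(x)+\eta|Px|-K|x|^2,\qquad \ell(x):=u(0)+\nabla\varphi_0(0)\cdot x.
$$
Put
$$
Q(x):=\ell(x)+(K+1)\big((k+2)|Px|^2-|x|^2\big).
$$
Then $u-Q\ge|x|^2$ on a small closed ball $\overline B_r$. Since $Q(0)=u(0)$, the definition of $u(0)$ gives a point $a\in B_r\setminus E$ with $(u-Q)(a)<r^2$.

Let $h\ge0$ be the Riesz potential of $E$ from Lemma \ref{riesz}, and choose $\delta>0$ so that $u+\delta h-Q$ is still less than $r^2$ at $a$. This function is at least $r^2$ on $\partial B_r\setminus E$ and tends to $+\infty$ at $E$. It therefore has a local minimum at some $y\in B_r\setminus E$. Let $W$ be spanned by orthonormal eigenvectors of $\nabla^2u(y)$ for $\lambda_1,\dots,\lambda_{k+2}$. By \eqref{eig} and Lemma \ref{riesz},
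$$
0\ \ge\ \tr_W\nabla^2(u+\delta h)(y)\ \ge\ \tr_W\nabla^2Q\ =\ 2(K+1)(k+2)(\tr_WP-1).
$$
But $I-P$ is an orthogonal projection of rank $k$, so $\tr_WP=k+2-\tr_W(I-P)\ge2$. This is a contradiction.
\hfill$\Box$

\section{Proof of Theorem \ref{cap}}

By Lemma \ref{key} there is $\eta>0$ such that, for each $|p|\le\eta$, we can choose $x_p\in E$ with
$$
f(x)\ge\ell_p(x):=f(x_p)+p\cdot(x-x_p),\qquad x\in D.
$$
We claim that there is a constant $L$ such that, for $0<2r<\dist(E,\partial D)$,
\begin{equation}\label{lip}
|x_p-x_q|\le r\quad\text{implies}\quad|p-q|\le Lr.
\end{equation}
Indeed, $f-\ell_p\ge0$. Since $\ell_q(x_q)=f(x_q)\ge\ell_p(x_q)$, we also have
$$
f-\ell_p\ \ge\ \ell_q-\ell_p\ \ge\ (q-p)\cdot(x-x_q).
$$
Now $B_r(x_q)\subset B_{2r}(x_p)$, so the mean value inequality at $x_p$ (Lemma \ref{mean}) gives
$$
c_n|p-q|\,r^{n+1}=\int_{B_r(x_q)}\big((q-p)\cdot(x-x_q)\big)^+
\le\int_{B_{2r}(x_p)}(f-\ell_p)\le4Kr^2|B_{2r}|,
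$$
where $c_n>0$ depends only on $n$. This proves \eqref{lip}.

In a grid of cubes of diameter $r$, let $N_r$ be the number of cubes that meet $E$. The set $E$ is compact and has Lebesgue measure zero, so $N_rr^n\to0$ as $r\to0$. Sort the slopes $p$ according to the cube containing $x_p$. By \eqref{lip}, the ball $\{|p|\le\eta\}$ is then covered by $N_r$ closed balls of radius $Lr$. Hence $\eta^n\le L^nN_rr^n\to0$, a contradiction.
\hfill$\Box$

\section{Appendix. Two facts about potentials}

\begin{lem}\label{riesz}
For $E$ as in Theorem \ref{mfd}, there is a smooth function $h\ge0$ on $\Omega\setminus E$ which tends to $+\infty$ at every point of $E$ and satisfies $\tr_W\nabla^2h\le0$ for every subspace $W$ of dimension $k+2$.
\end{lem}

\noindent{\bf Proof.} Let $G(x)=|x|^{-k}$ if $k\ge1$, and $G(x)=\log(\operatorname{diam}\Omega/|x|)$ if $k=0$. Set
$$
h(x)=\int_EG(x-y)\,d\sigma(y),
$$
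where $\sigma$ is $k$-dimensional measure on $E$ (counting measure if $k=0$). With $\omega=x/|x|$, the matrix $\nabla^2G(x)$ is a positive multiple of $(k+2)\,\omega\otimes\omega-I$. The trace of the latter on $W$ is at most $(k+2)-(k+2)=0$, and differentiation under the integral gives $\tr_W\nabla^2h\le0$.

For $x\in E$ the integral is $+\infty$. This is clear if $k=0$; if $k\ge1$, it holds because $|t|^{-k}$ is not integrable near the origin of $\R^k$. By Fatou's lemma, $h$ tends to $+\infty$ at each point of $E$.
\hfill$\Box$

\medskip
Evans' theorem (\cite{Ev}; see also \cite[Chapter III]{La}) states that, for a compact set $E\subset\R^n$ of zero capacity, there is a superharmonic function $h$ on $\R^n$ which equals $+\infty$ exactly on $E$. Superharmonic functions are locally integrable, so in particular $E$ has measure zero.

\begin{lem}\label{mean}
Let $u$ be as in Theorem \ref{cap}, with its extension to $E$ and the set $D$ as in Section 2.1. Let $f=u-\varphi_0$, where $\varphi_0\in C^2(\Omega)$. Then there is $K>0$ such that
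$$
\frac1{|B_r|}\int_{B_r(x)}f\le f(x)+Kr^2\qquad\text{whenever }\overline{B_r(x)}\subset D.
$$
\end{lem}

\noindent{\bf Proof.} Choose $K>0$ so that $U:=f-K|x|^2$ is superharmonic in $D\setminus E$, and let $h$ be Evans' function. For $\delta>0$, the function $U+\delta h$ is lower semicontinuous in $D$, superharmonic off $E$, and $+\infty$ on $E$. It is therefore superharmonic in $D$. Letting $\delta\to0$ in its mean value inequality, we see that the average of $U$ over $B_r(x)$ is at most $U(x)$ if $x\notin E$. For $x\in E$, take $x_j\to x$ with $x_j\notin E$ and $U(x_j)\to U(x)$. The same inequality follows by Fatou's lemma, as $U$ is bounded below. Finally, the average of $|y|^2$ over $B_r(x)$ is at most $|x|^2+r^2$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AGV} M.E. Amendola, G. Galise and A. Vitolo, Riesz capacity, maximum principle, and removable sets of fully nonlinear second-order elliptic operators, Differential Integral Equations 26 (2013), 845--866.

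\bibitem{CLN1} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. I, J. Fixed Point Theory Appl. 5 (2009), 353--395; arXiv:0904.2814.

\bibitem{CLN3} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. III: viscosity solutions, including parabolic operators, Comm. Pure Appl. Math. 66 (2013), 109--143; arXiv:1101.2833.

\bibitem{Chu} B.Z. Chu, On singular sets of fully nonlinear uniformly elliptic equations, arXiv:2608.18217 (2026).

\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Ev} G.C. Evans, Potentials and positively infinite singularities of harmonic functions, Monatsh. Math. Phys. 43 (1936), 419--424.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

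\bibitem{HL} F.R. Harvey and H.B. Lawson, Jr., Removable singularities for nonlinear subequations, Indiana Univ. Math. J. 63 (2014), 1525--1552; arXiv:1303.0437.

\bibitem{La} N.S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.

\bibitem{LL} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005), 117--154.

\bibitem{L} Y.Y. Li, Conformally invariant fully nonlinear elliptic equations and isolated singularities, J. Funct. Anal. 233 (2006), 380--425; arXiv:math/0504597.

\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1612.09418.

\end{thebibliography}

\end{document}
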